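\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}

\title{An elementary proof of the approximation theorem for bounded distance problems on fractionally treewidth-fragile graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Lahiri obtained approximation schemes in fractionally treewidth-fragile classes for all near-monotone maximization problems that depend only on short distances and are tractable for bounded treewidth.
We give a short self-contained proof of their theorem, including its running time.
The orientation at the core of the algorithm is built by a single induction on the length of shortest paths, using nothing about bounded expansion except its definition.
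\end{abstract}

\section{Introduction}

Suppose we want a heaviest set of vertices that are pairwise at distance at least $r$, or a heaviest set of vertices inducing a forest.
In each of these problems, certain sets of vertices are declared \emph{admissible}.
The input is a graph with non-negative vertex weights $w$, and we maximize $w(A)=\sum_{v\in A}w(v)$ over the admissible sets $A$.
Following Dvo\v{r}\'ak and Lahiri~\cite{DL}, we call a problem of this form
\begin{itemize}
\item \textbf{$(\le\!r)$-distance determined} if, whenever a bijection $\varphi$ from $A\subseteq V(G)$ to $A'\subseteq V(G')$ satisfies $\min(r,d_G(u,v))=\min(r,d_{G'}(\varphi(u),\varphi(v)))$ for all $u,v\in A$, the set $A$ is admissible in $G$ exactly when $A'$ is admissible in $G'$;
\item \textbf{$c$-near-monotone} if for every admissible set $A$ one can choose sets $R_v$ with $v\in R_v\subseteq A$, one for each $v\in A$, so that no vertex lies in $R_v$ for more than $c$ choices of $v$, and $A\setminus\bigcup_{v\in Z}R_v$ is admissible for every $Z\subseteq A$;
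\item \textbf{$(g,p)$-tw-tractable} if, given a weighted $n$-vertex graph, a tree decomposition of width $t$, and a set $X_0$ of vertices, a heaviest admissible subset of $X_0$ can be computed in time $g(t)p(n)$.
\end{itemize}
As usual, running times are stated up to a constant factor, and time bounds such as $g(t)p(n)$ are taken to be non-decreasing and to include reading the input.

Approximation schemes for such problems in sparse graphs have been derived from separators~\cite{LT}, layerings~\cite{Baker}, and local search~\cite{HQ}.
The hypothesis relevant here comes from Dvo\v{r}\'ak~\cite{D16}.
A class $\GG$ is \emph{$q$-efficiently fractionally treewidth-$f$-fragile} if, given an $n$-vertex graph $G\in\GG$ and $k\in\mathbb{Z}^+$, one can compute in time $q(n)$ sets $X_1,\ldots,X_m\subseteq V(G)$ that cover no vertex more than $m/k$ times, together with a tree decomposition of each $G-X_i$ of width at most $f(k,n)$.
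Our purpose is to give a simpler proof of the following result; bounded expansion is defined in Section~\ref{sec-paths}.

\begin{theorem}[Dvo\v{r}\'ak and Lahiri~\cite{DL}]\label{thm-main}
Every class $\GG$ with bounded expansion has a function $h:\mathbb{Z}^+\times\mathbb{Z}^+\to\mathbb{Z}^+$ with the following property.
Consider any $r,c\in\mathbb{Z}^+$, functions $g:\mathbb{Z}^+\to\mathbb{Z}^+$ and $f:\mathbb{Z}^+\times\mathbb{Z}^+\to\mathbb{Z}^+$, and polynomials $p$ and $q$ such that $\GG$ is $q$-efficiently fractionally treewidth-$f$-fragile.
Then each $(\le\!r)$-distance determined $c$-near-monotone $(g,p)$-tw-tractable problem has an algorithm which, for an $n$-vertex graph $G\in\GG$ with non-negative vertex weights and for $k\in\mathbb{Z}^+$, finds an admissible set of weight at least $1-1/k$ times the optimum in time
\[h(r,c)\,n+q(n)\cdot p(n)\cdot g\bigl(f(h(r,c)k,n)\bigr).\]
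\end{theorem}

When $f$ is independent of $n$, this is a polynomial-time approximation scheme.
As shown in~\cite{DL}, together with the fragility bound of~\cite{D18} it also yields quasipolynomial-time schemes in hereditary classes with strongly sublinear separators, provided that $g(t)\le 2^{\mathrm{poly}(t)}$.

The obstacle to proving Theorem~\ref{thm-main} is that deleting $X_i$ may increase distances.
To overcome it, one finds for each vertex $v$ a set $S(v)$ of bounded size such that $S(u)\cup S(v)$ contains a shortest path between $u$ and $v$ whenever $d_G(u,v)\le r$.
The known ways of doing this, or of getting around it, rest on substantial results about sparse graphs.
\begin{itemize}
\item In~\cite{DL}, $S(v)$ is a ball in an orientation of bounded outdegree. Such orientations go back to Kowalik and Kurowski~\cite{KK} and are now called \emph{guidance systems}~\cite{D23}. The construction in~\cite{DL} invokes the theorem of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO} on iterated fraternal augmentations, labels the added edges by sets of lengths, and then undoes the augmentations one at a time.
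\item One can instead join $v$ by a shortest path to each vertex weakly $r$-reachable from $v$ in a suitable ordering (see~\cite{S} for this notion). The work is then done by Zhu's bound on weak coloring numbers~\cite{Zhu} and by a linear-time algorithm for finding the ordering~\cite{D13}.
\item Dvo\v{r}\'ak's related results for first-order properties~\cite{D22} and for dense graphs~\cite{D23} use quantifier elimination and covers of bounded shrub-depth, respectively.
\end{itemize}

The proof below needs none of these results.
We fix one shortest path for each ordered pair of nearby vertices, consistently with taking subpaths, and ask only that one end of each path points to its neighbor on the path.
Suppose this holds for lengths less than $r$ and fails for a path of length $r$.
Then \emph{every internal vertex of this path points to both of its neighbors on the path}.
As the outdegrees are bounded, such paths are easy to list, and only boundedly many of them pass through any vertex.
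The definition of bounded expansion then lets us distribute them among their ends, so that each vertex has only a few to repair.

This induction is the contribution of the present paper, and the other ingredients are known.
The condition on the ends is a version, for fixed paths, of Dvo\v{r}\'ak's characterization of weak guidance systems~\cite[Section~2]{D23}, and lexicographic tie-breaking is a standard device.
Lemma~\ref{lemma-assign} is an easy case of the sparsity of shallow minors with bounded congestion~\cite{NObook,HQ}, which we prove directly.
Section~\ref{sec-approx} is a condensed form of the final argument of~\cite{DL}.

\section{Shortest paths and orientations}\label{sec-paths}

An \emph{$r$-shallow minor} of $G$ is a simple graph arising from a subgraph of $G$ by the contraction of disjoint connected subgraphs of radius at most $r$.
A class $\GG$ has \emph{bounded expansion} if there are positive integers $D_1,D_2,\ldots$ such that no $r$-shallow minor of a graph in $\GG$ has average degree greater than $D_r$.
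Throughout this section, $G$ is a graph from such a class and $V(G)=\{1,\ldots,n\}$.
We view a path as a sequence of vertices, and thus distinguish it from its reverse.

Let us first show that short paths which overlap little can be distributed among their ends.

\begin{lemma}\label{lemma-assign}
Let $r,K\in\mathbb{Z}^+$, and let $\PP$ be a set of paths of length $r$ in $G$, with at most one path from $u$ to $v$ for each ordered pair $(u,v)$.
Suppose that each vertex is internal in at most $K$ of the paths.
Then in time $O(n+|\PP|)$ we can assign each path to one of its ends so that no vertex receives more than $2K(rD_r+1)$ paths.
\end{lemma}
\begin{proof}
For a non-empty set $U\subseteq V(G)$, let $\PP_U$ consist of the paths of $\PP$ with both ends in $U$.
Take a maximal set $\MM\subseteq\PP_U$ of paths whose interiors are disjoint from $U$ and from one another.
Contracting the interior of each path of $\MM$ into its first vertex gives an $r$-shallow minor with vertex set $U$ and at least $|\MM|/2$ edges, and so $|\MM|\le D_r|U|$.
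By maximality, every path of $\PP_U\setminus\MM$ has an internal vertex in $U$ or in the interior of a path of $\MM$.
Hence
\[|\PP_U|\le|\MM|+K\bigl(|U|+(r-1)|\MM|\bigr)\le K(rD_r+1)|U|,\]
and some vertex of $U$ is an end of at most $2K(rD_r+1)$ paths of $\PP_U$.

Starting with $U=V(G)$, we repeatedly choose such a vertex, assign to it the paths of $\PP_U$ of which it is an end, and delete it from $U$.
This takes linear time if we keep the number of these paths for each vertex, along with a queue of the vertices eligible for deletion.
\end{proof}

A path $v_0\ldots v_\ell$ is \emph{canonical} if it is the lexicographically smallest of the shortest paths from $v_0$ to $v_\ell$.
Each subpath $v_i\ldots v_j$ (where $i\le j$) of a canonical path is canonical.
Otherwise, replacing it by the canonical path from $v_i$ to $v_j$ would give a shorter walk, or a lexicographically smaller shortest path, from $v_0$ to $v_\ell$.

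Let $\vec H$ be a directed graph on $V(G)$ whose arcs join vertices adjacent in $G$.
We write $u\to v$ if $(u,v)$ is an arc; both $u\to v$ and $v\to u$ may hold.
We call $\vec H$ an \emph{$r$-guide} if every canonical path $v_0\ldots v_\ell$ with $1\le\ell\le r$ satisfies
\begin{equation}\label{eq-guide}
v_0\to v_1\quad\text{or}\quad v_\ell\to v_{\ell-1}.\tag{$\star$}
\end{equation}
The next lemma is the main step of the proof.

\begin{lemma}\label{lemma-guide}
For every integer $r\ge0$ there is an integer $\Delta_r$, depending only on $\GG$ and $r$, such that an $r$-guide of maximum outdegree at most $\Delta_r$ exists and can be found in time $O(\Delta_r n)$.
\end{lemma}
\begin{proof}
For $r=0$, take no arcs and let $\Delta_0=1$.
For $r\ge1$, let $\vec H$ be the $(r-1)$-guide given by induction, and set
\[K=r\Delta_{r-1}^r,\qquad \Delta_r=\Delta_{r-1}+2K(rD_r+1).\]
Call a path $v_0\ldots v_r$ of length $r$ \emph{outward} if $v_i\to v_{i-1}$ and $v_i\to v_{i+1}$ in $\vec H$ whenever $0<i<r$.
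We extend $\vec H$ in two steps.
\begin{enumerate}
\item For each pair $(u,v)$ with an outward path from $u$ to $v$, put the lexicographically smallest such path into a set $\PP$.
\item Assign the paths of $\PP$ to their ends by Lemma~\ref{lemma-assign}. For each path, add the arc from the end that received it to the neighbor of this end on the path.
\end{enumerate}
An outward path can be traced from any internal vertex to both ends by following $r$ arcs in total.
Hence, each vertex is internal in at most $(r-1)\Delta_{r-1}^r\le K$ outward paths, the factor $r-1$ counting its possible positions.
Thus Lemma~\ref{lemma-assign} applies, and the new outdegrees are at most $\Delta_r$.

To see that the result is an $r$-guide, let $P=v_0\ldots v_r$ be a canonical path violating \eqref{eq-guide} in $\vec H$, and let $0<i<r$.
The paths $v_0\ldots v_i$ and $v_i\ldots v_r$ are canonical and shorter than $P$, so they satisfy \eqref{eq-guide} in $\vec H$.
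Since $v_0\not\to v_1$, the first gives $v_i\to v_{i-1}$.
Since $v_r\not\to v_{r-1}$, the second gives $v_i\to v_{i+1}$.
Therefore $P$ is outward.
It is lexicographically smallest among all paths of length $r$ from $v_0$ to $v_r$, so it belongs to $\PP$, and step~2 makes it satisfy \eqref{eq-guide}.

It remains to bound the time.
For $r=1$, the outward paths are the edges of $G$ read in both directions, and there are at most $D_1n$ of them.
For $r\ge2$, there are at most $Kn$ of them, and we list them in time $O(rKn)$ by following arcs from each possible vertex $v_1$.
We obtain $\PP$ by radix sorting the list with the key $(v_0,v_r,v_1,\ldots,v_{r-1})$ and keeping the first path for each pair $(v_0,v_r)$.
Thus the extension takes time $O(\Delta_rn)$.
As $\Delta_j\ge2\Delta_{j-1}$ for all $j\ge 1$, so does the whole construction.
\end{proof}

A guide immediately gives the sets described in the introduction.

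\begin{lemma}\label{lemma-sets}
Let $r\in\mathbb{Z}^+$ and $s=(\Delta_r+1)^r$.
In time $O(sn)$ we can find for each $v\in V(G)$ a set $S(v)$ of at most $s$ vertices, including $v$, such that whenever $d_G(u,v)\le r$, some shortest path from $u$ to $v$ has all its vertices in $S(u)\cup S(v)$.
\end{lemma}
\begin{proof}
Take the $r$-guide from Lemma~\ref{lemma-guide}.
At most $s$ directed walks of length at most $r$ start at $v$; we enumerate them and let $S(v)$ be the set of their last vertices.
If $d_G(u,v)\le r$, place a token on each end of the canonical path from $u$ to $v$.
While the tokens are apart, the subpath between them is canonical, so by \eqref{eq-guide} one of them can move towards the other along an arc.
They meet after at most $r$ moves, having together visited the whole path.
\end{proof}

\section{The approximation scheme}\label{sec-approx}

We now solve the problem in each graph $G-X_i$, allowing only the vertices $v$ for which no part of $S(v)$ was deleted.

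\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $s$ and the sets $S(v)$ be as in Lemma~\ref{lemma-sets}, and put $h(r,c)=cs$.
Use fragility with the parameter $csk$ to obtain sets $X_1,\ldots,X_m$ and tree decompositions of the graphs $G-X_i$ of width at most $f(csk,n)$.
Let
\[Y_i=\{v\in V(G):S(v)\cap X_i\neq\emptyset\},\]
so that $X_i\subseteq Y_i$.
For each $i$, compute a heaviest subset $A_i$ of $V(G)\setminus Y_i$ that is admissible in $G-X_i$.
Return the heaviest of the sets $A_1,\ldots,A_m$.

Consider $u,v\in V(G)\setminus Y_i$.
If $d_G(u,v)\le r$, then by Lemma~\ref{lemma-sets} some shortest path between them avoids $X_i$, and $d_{G-X_i}(u,v)=d_G(u,v)$.
Otherwise, both distances exceed $r$.
As the problem is $(\le\!r)$-distance determined, the same subsets of $V(G)\setminus Y_i$ are admissible in $G$ and in $G-X_i$.
Hence, $A_i$ is a heaviest set that is admissible in $G$ and disjoint from $Y_i$.

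Let $A$ be an optimal solution in $G$, with the sets $R_v$ given by near-monotonicity.
The set $A\setminus\bigcup_{v\in A\cap Y_i}R_v$ is admissible in $G$ and disjoint from $Y_i$, and thus
\[w(A_i)\ge w(A)-\sum_{v\in A\cap Y_i}w(R_v).\]
Each vertex $v$ lies in $Y_i$ for at most $|S(v)|\cdot\frac{m}{csk}\le\frac{m}{ck}$ indices $i$, and $\sum_{v\in A}w(R_v)\le c\,w(A)$.
Averaging over $i$ gives
\[\max_i w(A_i)\ge w(A)-\frac1{ck}\sum_{v\in A}w(R_v)\ge\Bigl(1-\frac1k\Bigr)w(A).\]

Finally, let us account for the time.
Finding the sets $S(v)$ takes time $O(h(r,c)n)$.
The sets $X_i$ and the decompositions take time $q(n)$, and in particular $m\le q(n)$.
To build all the sets $Y_i$, we process each of the at most $sn$ pairs $(v,x)$ with $x\in S(v)$ once for each $i$ with $x\in X_i$, which makes at most $mn$ operations.
The $m$ instances are therefore prepared in time $O(m(n+|E(G)|))$.
This is linear in their total size, since $csk\ge4$ and so each vertex and edge of $G$ survives in at least half of them.
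Reading and solving them takes time at most $q(n)\cdot p(n)\cdot g(f(h(r,c)k,n))$, and the claimed bound follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baker} B.~S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM} 41 (1994), 153--180.

\bibitem{D13} Z.~Dvo\v{r}\'ak. Constant-factor approximation of the domination number in sparse graphs. \emph{European J. Combin.} 34 (2013), 833--840.

\bibitem{D16} Z.~Dvo\v{r}\'ak. Sublinear separators, fragility and subexponential expansion. \emph{European J. Combin.} 52 (2016), 103--119.

\bibitem{D18} Z.~Dvo\v{r}\'ak. On classes of graphs with strongly sublinear separators. \emph{European J. Combin.} 71 (2018), 1--11.

\bibitem{D22} Z.~Dvo\v{r}\'ak. Approximation metatheorems for classes with bounded expansion. In \emph{SWAT 2022}. arXiv:2103.08698.

\bibitem{D23} Z.~Dvo\v{r}\'ak. Representation of short distances in structurally sparse graphs. In \emph{STACS 2023}, LIPIcs 254, article 28. Section numbers refer to arXiv:2204.09113.

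\bibitem{DL} Z.~Dvo\v{r}\'ak and A.~Lahiri. Approximation schemes for bounded distance problems on fractionally treewidth-fragile graphs. In \emph{ESA 2021}, LIPIcs 204, 40:1--40:10. arXiv:2105.01780.

\bibitem{HQ} S.~Har-Peled and K.~Quanrud. Approximation algorithms for polynomial-expansion and low-density graphs. \emph{SIAM J. Comput.} 46 (2017), 1712--1744.

\bibitem{KK} \L.~Kowalik and M.~Kurowski. Oracles for bounded-length shortest paths in planar graphs. \emph{ACM Trans. Algorithms} 2 (2006), 335--363.

\bibitem{LT} R.~J. Lipton and R.~E. Tarjan. Applications of a planar separator theorem. \emph{SIAM J. Comput.} 9 (1980), 615--627.

\bibitem{NO} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez. Grad and classes with bounded expansion I. Decompositions; II. Algorithmic aspects. \emph{European J. Combin.} 29 (2008), 760--776 and 777--791.

\bibitem{NObook} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez. \emph{Sparsity: Graphs, Structures, and Algorithms}. Springer, 2012.

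\bibitem{S} S.~Siebertz. On the generalized coloring numbers. arXiv:2501.08698, 2025.

\bibitem{Zhu} X.~Zhu. Colouring graphs with bounded generalized colouring number. \emph{Discrete Math.} 309 (2009), 5562--5568.

\end{thebibliography}
\end{document}
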